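\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{ejem}[teor]{Example}
\newtheorem{rema}[teor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dem}{\noindent{\bf Proof: }}

\begin{document}

\title{\bf On geodesic connectedness and closed geodesics of compact stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
S\'anchez proved that a compact static spacetime is connected by timelike geodesics and has a closed timelike geodesic in each free homotopy class of closed timelike curves. He asked what happens in the stationary case. We answer in terms of a conformal invariant $\rho$, which vanishes for static metrics: (1) both conclusions hold whenever $\rho<1$; (2) both may fail when $\rho=1$, even if geodesics of any causal character are allowed; (3) if $\rho>1$, each point is joined to almost every other one by a spacelike geodesic. In particular, we obtain a compact, homogeneous and geodesically complete Lorentzian manifold which is not geodesically connected.
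\end{abstract}

\section{Introduction}\label{s1}

Our purpose is to find out how far the known results on geodesics of compact static spacetimes extend to stationary ones. We prove them under a weaker hypothesis, with an optimal bound (Theorem \ref{tmain}). One of the examples which show optimality also settles, in the negative, the problem of geodesic connectedness for compact complete Lorentzian manifolds (Theorem \ref{tex}).

Building on the technique of Tipler \cite{Ti} (see also \cite{Ga,Gu}) and improving results of Caponio, Masiello and Piccione \cite{CMP}, S\'anchez \cite[Theorem 1.3]{Sa} showed that every compact spacetime conformal to a static one has the following two properties:
\begin{itemize}
\item[(A)] each two points are joined by a timelike geodesic;
\item[(B)] each free homotopy class which contains a closed timelike curve (CTC) also contains a closed timelike geodesic.
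\end{itemize}
Which of these survive for stationary metrics was left open in \cite[Remark 5.1(2)]{Sa}. Flores, Javaloyes and Piccione \cite{FJP} later proved that a compact stationary spacetime has at least two closed timelike geodesics. These are orbits of Killing fields, so their homotopy classes cannot be prescribed. The general theorems on connectedness in the presence of a timelike or causal Killing field \cite{GP,CFS,AGH,BC} apply when the spacetime, or its universal covering, is globally hyperbolic.

Compact stationary spacetimes are geodesically complete \cite{RS}, so the question is tied to a more general one: \emph{must a compact and geodesically complete Lorentzian manifold be geodesically connected?} Bates \cite{Ba} gave a counterexample among affine connections, and there are incomplete Lorentzian tori which are not geodesically connected \cite[Section 3]{Sa01}. The complete Lorentzian case is recorded as an open problem in \cite{CFH}.

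\smallskip
\noindent The paper is organized as follows.

In Section \ref{s2} we attach a number $\rho\in[0,\infty]$ to each compact spacetime with a timelike conformal vector field $K$. It is Harris' \emph{weight} \cite{Ha}, computed on the universal covering. One has $\rho=0$ exactly when $K$ is irrotational, $\rho\le 1$ exactly when no CTC is contractible, and $\rho<1$ exactly when the latter remains true after slightly widening the cones.

Section \ref{s3} deals with connecting geodesics. Let $g_0$ be the round metric of the unit sphere $S^3\subset\C^2$, let $\eta$ be the one-form dual to the Hopf field $z\mapsto iz$, and let $t$ be the coordinate of $S^1=\R/\Z$.

\begin{teor}\label{tex}
The Lorentzian metric $g=g_0-(dt+\eta)^2$ on $S^3\times S^1$ is stationary, homogeneous and geodesically complete, but it is not geodesically connected.
\end{teor}

Such a failure is as unstable as it can be. Given a timelike Killing field $K$, put $\beta=-g(K,K)$ and define a family of stationary metrics through $g$ by
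\begin{equation}\label{efam}
g_\lambda^{-1}=g^{-1}-\lambda\,K\otimes K,\qquad \lambda>-1/\max\beta .
\end{equation}
They differ from $g$ only in the length of $K$.

\begin{teor}\label{tone}
Let $(M,g)$ be a compact spacetime with a timelike Killing field $K$, and let $p,q\in M$. If the orbit of $K$ through $q$ is closed, then $p$ and $q$ are joined by a geodesic of $g_\lambda$ for every $\lambda$, with at most one exception.
\end{teor}
Every compact stationary spacetime has a timelike Killing field with all its orbits closed (see the proof of \cite[Proposition 3.1]{Sa}). By Theorem \ref{tex}, the exception does occur.

In Section \ref{s4} we study closed timelike geodesics in a prescribed class. In Section \ref{s5} the pieces are assembled into our main result, where $\Phi$ denotes the flow of $K$.

\begin{teor}\label{tmain}
Let $(M,g)$ be a compact spacetime with a timelike conformal vector field $K$ of weight $\rho$.

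(1) If $\rho<1$, then (A) and (B) hold. More precisely, each two points are joined by timelike geodesics of arbitrarily large length, and each free homotopy class which contains a CTC contains a longest one, which is a closed geodesic.

(2) The bound in (1) is optimal. In each dimension $n\ge4$ there are compact stationary spacetimes with $\rho=1$ of the following two kinds:
\begin{itemize}\itemsep 0pt
\item[(a)] homogeneous, with two points which are not joined by any geodesic;
\item[(b)] with globally hyperbolic universal covering, and with a free homotopy class which contains a CTC but no closed geodesic.
\end{itemize}

(3) If $\rho>1$ and $K$ is Killing, then for all $p,q\in M$ and almost all $t\in\R$ there is a spacelike geodesic from $p$ to $\Phi_t(q)$. In particular, the image of each $\exp_p$ contains an open dense set of full measure.
\end{teor}
The theorem of \cite{Sa} is the case $\rho=0$ of part (1). Part (3) applies, for instance, to every compact stationary spacetime with finite fundamental group.

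\section{Preliminaries. Stationary spacetimes}\label{s2}

A spacetime is a smooth, connected, time-oriented Lorentzian manifold of signature $(-,+,\dots,+)$. We take from \cite{BEE} the standard facts of causality. In particular, in a globally hyperbolic spacetime the time-separation $\tau$ is finite and continuous, and two points $x\ll y$ are joined by a timelike geodesic of length $\tau(x,y)$ (Avez--Seifert theorem).

Let $(M,g)$ be compact, and let $K$ be a future-directed timelike conformal field with flow $\Phi$. Objects on $M$ and their lifts to the universal covering $\bar M$ are denoted by the same letters. With $\beta=-g(K,K)$, the field $K$ is unit and Killing for $g^*=g/\beta$. Hence
\[
\theta=-g^*(K,\cdot),\qquad h=g^*+\theta^2,\qquad g_R=h+\theta^2
\]
are invariant under $\Phi$. The tensor $h$ is positive semidefinite with kernel $\R K$, and $g_R$ is Riemannian. We write $L_h$, $L_R$ for the corresponding lengths and $d_R$ for the distance of $g_R$. A vector $v\ne0$ is future causal if and only if $\theta(v)\ge|v|_h$, with strict inequality in the timelike case.

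We will often slide a curve $c$ along the flow by means of a function $f$:
\begin{equation}\label{eslide}
c_f(s)=\Phi_{f(s)}(c(s)),\qquad c_f'=d\Phi_f\,(c'+f'K).
\end{equation}
The \emph{weight} (compare with \cite{Ha}) is
\begin{equation}\label{erho}
\rho=\inf\Big\{r\ge0:\ \int_c\theta\le r\,L_h(c)\ \text{ for all contractible loops } c\Big\}\in[0,\infty].
\end{equation}
It depends only on $K$ and the conformal class of $g$. The next lemma, essentially contained in \cite{Ha}, shows that its position with respect to $1$ does not depend on $K$.

\begin{lema}\label{lrho}
(1) $\rho=0$ if and only if $K$ is irrotational.

(2) $\rho>1$ if and only if there is a contractible CTC.

(3) $\rho<1$ if and only if some Lorentzian metric on $M$ with strictly wider cones has no contractible CTC.
\end{lema}
\dem (1) Since loops can be reversed, $\rho=0$ means that $d\theta=0$. As $i_Kd\theta=0$, we have $i_K(\theta\wedge d\theta)=d\theta$, so this is equivalent to $\theta\wedge d\theta=0$.

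(2) A future-directed CTC satisfies $\int_c\theta>L_h(c)$. Conversely, let $c$ be a contractible loop with this property; we may assume that it is smooth. The function $|c'|_h-\theta(c')$ has negative mean, so it is smaller than $f'$ for some smooth periodic $f$. Then $c_f$ is a contractible CTC.

(3) The metric $h-\mu^2\theta^2$ has weight $\mu\rho$, and it is strictly wider than $g$ for $\mu>1$. By compactness, any metric strictly wider than $g$ is wider than one of these. Now apply (2). $\square$

\begin{ejem}{\rm
Let $\Sigma$ be a closed oriented hyperbolic surface and $0<b<1$. Let $M\to\Sigma$ be a principal bundle with group $\R/P\Z$, $P=b\,{\rm Area}(\Sigma)$, having a connection form $\theta$ whose curvature is $b$ times the area form. Put $g=g_\Sigma-\theta^2$. In upper half-plane coordinates, $\theta=dt+b\,dx/y$ on $\bar M$, so $0<\rho\le b$ and Theorem \ref{tmain}(1) applies. The fibre is a CTC which vanishes in real homology. Thus there is no time function on $\bar M$ on which deck transformations act by translations, a property on which the proof of (B) in \cite{Sa} rests.
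}\end{ejem}

\begin{lema}\label{lgh}
Assume that for each compact $D\subset\bar M$ there is $C>0$ such that
\begin{equation}\label{elen}
L_R(c)\le C\,d_R(x,y)
\end{equation}
for every causal curve $c$ with endpoints $x,y\in D$. Then $\bar M$ is globally hyperbolic. If $\rho<1$, then (\ref{elen}) holds for all causal curves in $\bar M$, with $C=2\sqrt2/(1-\rho)$.
\end{lema}
\dem By (\ref{elen}), causal curves with both endpoints close to a given point stay close to it, so $\bar M$ is strongly causal. The causal curves from $x$ to $y$ have bounded length for the complete metric $g_R$. Hence $J^+(x)\cap J^-(y)$ is bounded, and it is closed by the limit curve theorem.

Let $\rho<1$, let $c$ be future-directed from $x$ to $y$, and close it with a minimizing $g_R$-geodesic $\sigma$. From (\ref{erho}) and $L_h(c)\le\int_c\theta$ we get
\[
(1-\rho)\int_c\theta\le\rho\,L_h(\sigma)-\int_\sigma\theta\le2\,d_R(x,y).
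\]
Finally, $L_R(c)\le\sqrt2\int_c\theta$. $\square$

\smallskip
Global hyperbolicity for $\rho<1$ is due to Harris \cite[Theorem 2.18]{Ha}. For closed geodesics we will need the uniform constant in (\ref{elen}).

For the rest of this section, assume that $K$ is Killing for $g$. Fix $\kappa>\max(1/\beta)$ and define a metric $k$ by
\begin{equation}\label{ek}
k^{-1}=g^{-1}+\kappa\,K\otimes K .
\end{equation}
It is Riemannian and $\Phi$-invariant. If $v\in TM$ and $e=g(v,K)$, then $v+\kappa eK$ is the $k$-dual of the covector $g(v,\cdot)$, and so
\begin{equation}\label{enorm}
|v+\kappa eK|_k^2=g(v,v)+\kappa e^2 .
\end{equation}
The classical device of composing commuting Hamiltonian flows relates the geodesics of both metrics.

\begin{lema}\label{lgeo}
Let $\sigma:[0,1]\to M$ be a $k$-geodesic from $p$ to $\Phi_\Delta(q)$, and let $e$ be the constant $k(\sigma',K)$. Then $\gamma(s)=\Phi_{-\kappa es}(\sigma(s))$ is a $g$-geodesic from $p$ to $\Phi_{\Delta-\kappa e}(q)$, with $g(\gamma',K)=e$ and $g(\gamma',\gamma')=k(\sigma',\sigma')-\kappa e^2$.
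\end{lema}
\dem The geodesic Hamiltonians on $T^*M$ satisfy $H_g=H_k-\kappa J^2/2$, where $J(\xi)=\xi(K)$. Since $K$ is Killing, $\{H_k,J\}=0$. So the flow of $H_g$ is the composition of the flows of $H_k$ and $-\kappa J^2/2$. On the level $J=e$, the latter is the cotangent lift of $\Phi_{-\kappa es}$. $\square$

\smallskip
Let $\Omega$ be a connected component of the Hilbert manifold of $H^1$ curves $z:[0,1]\to M$ from $p$ to $q$, with the complete $H^1$ metric induced by $k$. On $\Omega\times\R$ consider the smooth functions
\[
E(z,\Delta)=\frac12\int_0^1|z'+\Delta K|_k^2\,ds,\qquad
e(z,\Delta)=\frac{\partial E}{\partial\Delta}=\int_0^1k(z'+\Delta K,K)\,ds .
\]
By (\ref{eslide}), $E$ is the $k$-energy of the curve $\sigma(s)=\Phi_{s\Delta}(z(s))$, which goes from $p$ to $\Phi_\Delta(q)$. Thus $d_zE=0$ if and only if $\sigma$ is a $k$-geodesic, and then $e$ is the constant of Lemma \ref{lgeo}. Moreover,
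\begin{equation}\label{ee}
|e|\le\max|K|_k\,\sqrt{2E}.
\end{equation}

\begin{lema}\label{lps}
A sequence $(z_j,\Delta_j)$ along which $\Delta$ and $E$ are bounded and $\|d_zE\|\to0$ has a convergent subsequence.
\end{lema}
\dem We may assume $\Delta_j\to\Delta$. The curves $z_j$ have bounded energy. The function $E$ is a quadratic polynomial in its second variable, and the differentials of its coefficients are bounded on sets of bounded energy. Hence $(z_j)$ is a Palais--Smale sequence for $E(\cdot,\Delta)$. For this fixed $\Delta$, the map $z\mapsto\sigma$ is a bi-Lipschitz diffeomorphism of path spaces. It turns $E(\cdot,\Delta)$ into the energy of a compact Riemannian manifold, which satisfies the Palais--Smale condition \cite{Pa}. $\square$

\section{Connecting geodesics}\label{s3}

For $\rho<1$ one can argue as in \cite[Section 5]{Sa} and \cite{AGH}. We include the proof, keeping track of lengths.

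\begin{prop}\label{pconn}
If $\rho<1$, each two points $p,q\in M$ are joined by timelike geodesics of arbitrarily large length.
\end{prop}
\dem Let $a$ be the diameter of $(M,g_R)$, let $\bar p$ be a lift of $p$, and let $T>2a$. There is a curve $\sigma:[0,1]\to\bar M$ of $g_R$-speed at most $a$ from $\Phi_T(\bar p)$ to some lift $\bar q$ of $q$. The curve $c(s)=\Phi_{(s-1)T}(\sigma(s))$ joins $\bar p$ to $\bar q$, with $\theta(c')\ge T-a$ and $|c'|_h\le a$. So it is timelike, and its length tends to infinity with $T$. The result follows from Lemma \ref{lgh} and the Avez--Seifert theorem. $\square$

\smallskip
The obstruction behind Theorem \ref{tex} is a conservation law.

\smallskip
\noindent{\it Proof of Theorem \ref{tex}.} An orthonormal coframe of $S^3$, together with $dt+\eta$, is an orthonormal coframe for $g$. So $g$ is Lorentzian, and $K=\partial_t$ is Killing with $g(K,K)=-1$. The group $U(2)\times S^1$ acts transitively by isometries. Completeness holds for every compact spacetime with a timelike conformal field \cite{RS}.

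Consider the Killing fields $X_1=(iz_1,0)$ and $X_2=(0,iz_2)$, whose sum is the Hopf field $X$. Since $\eta(X)=1$,
\begin{equation}\label{eX}
g(X_1+X_2,\cdot)=\eta-(dt+\eta)=-dt .
\end{equation}
Let $\gamma$ be a geodesic from $p=((1,0),t_0)$ to $q=((0,1),t_1)$. Both functions $g(\gamma',X_i)$ are constant. Both vanish, because $X_2(p)=0$ and $X_1(q)=0$. By (\ref{eX}), $t$ is constant along $\gamma$. Therefore no geodesic joins $p$ and $q$ when $t_0\ne t_1$. $\square$

\begin{rema}\label{rex}{\rm
(1) The pairs which cannot be joined are exactly the pairs $(x,t_0)$, $(y,t_1)$ with $\langle x,y\rangle_\C=0$ and $t_0\ne t_1$. Indeed, $g^{-1}=g_0^{-1}-X\otimes\partial_t-\partial_t\otimes X$. Arguing as in Lemma \ref{lgeo}, the geodesics from $(x,t_0)$ are the curves $(e^{ias}w(s),\,t_0-ms)$, where $a\in\R$, $w$ is a geodesic of $S^3$ from $x$, and $m=\eta(w')$. If $w$ has speed $L>0$, then $L\ge|m|$ and
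\[
|\langle w(1),x\rangle_\C|^2=\cos^2L+(m/L)^2\sin^2L .
\]
For fixed $m$, this takes all values in $(0,1]$, and it takes the value $0$ if and only if $m=0$. The phases of the endpoint can then be adjusted by means of $a$ and the stabilizer of $x$ in $U(2)$.

(2) The projections of these geodesics on $S^3$ are the magnetic geodesics studied by Albers, Benedetti and Maier \cite{ABM}. They prove that those of a given energy connect all pairs of points if and only if the energy exceeds Ma\~n\'e's critical value. Such energies correspond to spacelike geodesics of $g$. The point of Theorem \ref{tex} is that, between Hermitian-orthogonal points, all of these arrive at the same value of $t$.
}\end{rema}

When $\rho>1$ no covering is chronological, and the usual variational theory \cite{GP,CFS} does not apply. However, a contractible CTC creates a mountain pass. We handle the lack of compactness with Struwe's monotonicity trick \cite{St88}, applied to the length of an interval of target points.

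\begin{prop}\label{pae}
Let $K$ be Killing and $\rho>1$. For all $p,q\in M$, the set $\mathcal N$ of those $t\in\R$ such that no spacelike geodesic joins $p$ to $\Phi_t(q)$ has measure zero.
\end{prop}
\dem The complement of $\mathcal N$ is $\sigma$-compact, so $\mathcal N$ is measurable. Only countably many $t$ satisfy $\Phi_t(q)=p$. By Lebesgue's density theorem, it suffices to show that $\mathcal N$ has upper density at most $1/2$ at each of its remaining points. Moving $q$ along its orbit, we are reduced to proving:
\begin{quote}
\it if $p\ne q$ and $0\in\mathcal N$, then for almost every small $r>0$ at least one of $r,-r$ is not in $\mathcal N$.
\end{quote}
For $r\in[0,1]$, define on $\Omega\times\R$
\[
G_r(z,\Delta)=E(z,\Delta)-\frac1{2\kappa}\,(|\Delta|-r)_+^2 .
\]
This functional has locally Lipschitz differential and is nondecreasing in $r$. We proceed in three steps.

\smallskip
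{\em Step 1: Mountain pass geometry.} By Lemma \ref{lrho} there is a CTC $c:[0,1]\to\bar M$, based at some point $x$. The function $g(c',K)$ has constant sign. Let $f$ be the primitive of $\kappa\,g(c',K)$ with $f(0)=0$, and put $T=f(1)\ne0$. The curve $c_f$ joins $x$ to $\Phi_T(x)$, and (\ref{enorm}) gives
\[
|c_f'|_k^2=g(c',c')+(f')^2/\kappa<(f')^2/\kappa .
\]
Thus $\nu:=d_k(x,\Phi_T(x))/|T|<1/\sqrt\kappa$, where $d_k$ is the distance of $k$ on $\bar M$. Let $\bar p,\bar q$ be the endpoints of a lift of a curve in $\Omega$. Since $\Phi$ acts by isometries, the triangle inequality gives a constant $C$ with $d_k(\bar p,\Phi_\Delta(\bar q))\le\nu|\Delta|+C$ for all $\Delta\in\R$. Hence
\[
\min_{z\in\Omega}E(z,\Delta)\le\tfrac12(\nu|\Delta|+C)^2 .
\]
For large $R$ there are, therefore, two points $a_\pm=(z_\pm,\pm R)$ with $G_1(a_\pm)<0$. Put
\[
m(r)=\inf_\alpha\ \max_\alpha G_r ,
\]
where $\alpha$ runs over the continuous paths from $a_-$ to $a_+$ in $\Omega\times\R$. The function $m$ is finite and nondecreasing. Every such path meets $\{\Delta=0\}$ and $p\ne q$, so $m(0)>0$.

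\smallskip
{\em Step 2: If $m$ is differentiable at $r\in(0,1)$, then $m(r)$ is a critical value of $G_r$.} There is $A>0$ with $m(r+\delta)\le m(r)+A\delta$ for small $\delta>0$. Choose a path $\alpha_\delta$ on which $G_{r+\delta}\le m(r+\delta)+\delta$. On this path,
\begin{equation}\label{eup}
G_r\le G_{r+\delta}\le m(r)+(A+1)\delta .
\end{equation}
Consider a point of $\alpha_\delta$ where $G_r\ge m(r)-\delta$. There $G_{r+\delta}-G_r\le(A+2)\delta$. On the other hand, $G_{r+\delta}-G_r\ge\delta(|\Delta|-r)/(2\kappa)$ whenever $|\Delta|\ge r+\delta$. So at such a point
\begin{equation}\label{eB}
|\Delta|\le B:=1+2\kappa(A+2).
\end{equation}

Suppose that $m(r)$ is not a critical value. By Lemma \ref{lps}, there is $\epsilon\in(0,m(r)/2)$ such that $\|dG_r\|\ge\epsilon$ on
\[
V=\{|\Delta|\le B+2,\ |G_r-m(r)|\le2\epsilon\}.
\]
Let $\chi$ be a locally Lipschitz function with values in $[0,1]$, supported in $V$ and equal to $1$ on $V'=\{|\Delta|\le B+1,\ |G_r-m(r)|\le\epsilon\}$. The flow of $-\chi\nabla G_r/\|\nabla G_r\|$ is complete, has speed at most $1$, fixes $a_\pm$ and does not increase $G_r$.

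Take $\delta$ with $(A+2)\delta<\epsilon$, and let $\alpha_\delta$ flow for unit time. Assume that one of its points ends with $G_r\ge m(r)-\delta$. By (\ref{eup}) and (\ref{eB}), it has stayed in $V'$ all the time, so $G_r$ has dropped by at least $\epsilon$. This is impossible, because the drop is at most $(A+2)\delta$. Thus $G_r<m(r)-\delta$ on the deformed path, against the definition of $m(r)$.

\smallskip
{\em Step 3: Conclusion.} As $m$ is monotone, Step 2 gives for almost every $r$ a critical point $(z,\Delta)$ of $G_r$ at level $m(r)$. The associated curve $\sigma$ is a $k$-geodesic with $\kappa e={\rm sign}(\Delta)\,(|\Delta|-r)_+$. The $g$-geodesic $\gamma$ of Lemma \ref{lgeo} is spacelike, since
\[
g(\gamma',\gamma')=2E-\kappa e^2=2m(r)>0 .
\]
If $|\Delta|\ge r$, it ends at $\Phi_r(q)$ or at $\Phi_{-r}(q)$, as required. If $|\Delta|<r$, then $e=0$, the curve $\gamma=\sigma$ ends at $\Phi_\Delta(q)$, and $\gamma'(0)$ lies in the compact set
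\[
\{v\in K_p^\perp:\ 2m(0)\le g(v,v)\le2m(1)\}.
\]
If this second case occurred for a sequence $r\to0$, a limit of such geodesics would be a spacelike geodesic from $p$ to $q$. This is excluded because $0\in\mathcal N$. $\square$

\smallskip
For Theorem \ref{tone} we use two metrics of the family at the same time, which restores compactness. Recall the mountain pass theorem (see \cite[Chapter II]{St}). Let $G$ be a $C^1$ function satisfying the Palais--Smale condition on a complete connected Riemannian Hilbert manifold. If the infimum of $\max G$ over the paths joining two points exceeds the values of $G$ at both points, then it is a critical value.

\smallskip
\noindent{\it Proof of Theorem \ref{tone}.} Let $\Phi_P(q)=q$ with $P>0$, and let $\lambda_1<\lambda_2$. We must show that $p$ and $q$ are joined by a geodesic of $g_{\lambda_1}$ or of $g_{\lambda_2}$. Put $d=\lambda_2-\lambda_1$, and take $\kappa=Nd-\lambda_1$ in (\ref{ek}), with $N$ a large integer. Then
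\[
k^{-1}=g_{\lambda_i}^{-1}+\kappa_i\,K\otimes K,\qquad \kappa_1=Nd,\quad\kappa_2=(N+1)d .
\]
On the $(\Delta,e)$-plane, use the coordinates $u=\Delta-\kappa_1e$ and $v=\Delta-\kappa_2e$. By Lemma \ref{lgeo}, applied to each $g_{\lambda_i}$, it is enough to find a $k$-geodesic from $p$ to some $\Phi_\Delta(q)$ with $u\in P\Z$ or $v\in P\Z$.

In the coordinates $(u,v)$, let $S$ be the staircase formed by the polygonal line with vertices
\[
(0,0),\qquad(NP,0),\qquad(NP,(N+1)P)
\]
and its translates by integer multiples of $(NP,(N+1)P)$. Each point of $S$ has $u\in P\Z$ or $v\in P\Z$. Put $\kappa_0=(\kappa_1+\kappa_2)/2$. The function $w=(u+v)/2=\Delta-\kappa_0e$ maps $S$ homeomorphically onto $\R$, and $\Delta=(N+1)u-Nv$ is invariant under the above translations. Therefore
\[
S=\{(\Delta,e):\ \Delta=F(\Delta-\kappa_0e)\}
\]
for a continuous periodic function $F$. Now regard $w$ as an independent variable, and define on $\Omega\times\R^2$ the $C^1$ functional
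\[
G(z,\Delta,w)=E(z,\Delta)-\frac1{\kappa_0}\Big(\frac{\Delta^2}2-\Delta w+\int_0^wF\Big).
\]
Its partial derivatives are
\begin{equation}\label{eder}
d_zG=d_zE,\qquad\partial_\Delta G=e-\frac{\Delta-w}{\kappa_0},\qquad\partial_wG=\frac{\Delta-F(w)}{\kappa_0}.
\end{equation}
So any critical point of $G$ gives a $k$-geodesic with $(\Delta,e)\in S$, and it remains to find one.

The functional $G$ satisfies the Palais--Smale condition. Indeed, let $G$ be bounded and $dG\to0$ along a sequence. The last formula in (\ref{eder}) shows that $\Delta$ is bounded. The second one and (\ref{ee}) then give $|w|\le C(1+\sqrt E)$, while the bound on $G$ gives $E\le C(1+|w|)$. Hence $E$ and $w$ are bounded, and Lemma \ref{lps} applies.

Finally, let $\bar F$ be the mean of $F$. Up to a bounded function of $w$,
\[
G=E-\frac{\Delta^2}{2\kappa_0}+\frac{(\Delta-\bar F)\,w}{\kappa_0}.
\]
Thus $G$ is bounded below on the hypersurface $\{\Delta=\bar F\}$. For fixed $z$, the two points $(z,\bar F\pm1,\mp R)$ lie on opposite sides of it, and $G\to-\infty$ at both as $R\to\infty$. The mountain pass theorem provides the critical point. $\square$

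\section{Closed timelike geodesics}\label{s4}

We identify a free homotopy class with a conjugacy class $\mathcal C$ of deck transformations of $\bar M$. The next proof verifies the finiteness hypothesis of \cite[Proposition 4.2]{Sa} for every class. Its last paragraph is Tipler's argument \cite{Ti}.

\begin{prop}\label{pclosed}
Let $\rho<1$. If $\mathcal C$ contains a CTC, then it contains a longest one, which is a closed timelike geodesic.
\end{prop}
\dem Replacing $K$ by $-K$ if necessary, assume that the given CTC is future-directed. Fix $\phi_0\in\mathcal C$ and $x_0\in\bar M$, and put $\ell=d_R(x_0,\phi_0(x_0))$. Let $\phi=\psi\phi_0\psi^{-1}\in\mathcal C$, and let $c$ be a future causal curve from a point $x$ to $\phi(x)$. The curves $c,\phi\circ c,\dots,\phi^{j-1}\circ c$ form a causal curve from $x$ to $\phi^j(x)$. By Lemma \ref{lgh},
\[
j\,L_R(c)\le C\,d_R(x,\phi^j(x))\le C\big(j\ell+2\,d_R(x,\psi(x_0))\big).
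\]
Letting $j\to\infty$, we obtain a bound which depends only on the class:
\begin{equation}\label{eclass}
d_R(x,\phi(x))\le L_R(c)\le C\ell .
\end{equation}

Let $D\subset\bar M$ be a compact set which projects onto $M$. By (\ref{eclass}) and proper discontinuity, only finitely many $\phi\in\mathcal C$ satisfy $\tau(x,\phi(x))>0$ for some $x\in D$. Since $\bar M$ is globally hyperbolic, $\tau(x,\phi(x))$ attains a maximum $\tau_0$ on $D\times\mathcal C$. By conjugation, $\tau_0$ is also its maximum on $\bar M\times\mathcal C$. So $\tau_0$ is positive and bounds the length of every future-directed CTC in $\mathcal C$. There are no past-directed ones: if $x\ll\phi(x)$, then $\Phi_a(x)\ll\phi(x)$ for some $a>0$, hence $\Phi_{ja}(x)\ll\phi^j(x)$; by (\ref{eslide}) each $y$ then satisfies $y\ll\phi^j(y)$ for large $j$, and $\phi(y)\ll y$ would violate chronology.

Let the maximum be attained at $(x,\phi)$, and let $\gamma$ be a timelike geodesic of length $\tau_0$ from $x$ to $\phi(x)$, with midpoint $y$. The second half of $\gamma$ and the first half of $\phi\circ\gamma$ form a curve of length $\tau_0$ from $y$ to $\phi(y)$. If it had a corner at $\phi(x)$, we would have $\tau(y,\phi(y))>\tau_0$. Therefore $\gamma$ projects onto a closed geodesic. $\square$

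\smallskip
One might expect global hyperbolicity of $\bar M$ to be enough in the stationary case. It is not.

\begin{prop}\label{pnil}
There is a compact stationary spacetime of dimension four, with globally hyperbolic universal covering, in which some CTC is not freely homotopic to any closed geodesic.
\end{prop}
\dem On $\R^4$, with coordinates $(x,y,z,t)$, put $\eta=dz-x\,dy$, $U(x)=\frac12\sin^2(\pi x)$ and
\[
g=dx^2+dy^2+\eta^2-\frac{(dt+\eta)^2}{1+U}.
\]
This metric is invariant under the unit translations in $y,z,t$ and under $(x,y,z,t)\mapsto(x+1,y,z+y,t)$. The quotient $M$ is the product of a compact Heisenberg nilmanifold and a circle. The field $K=\partial_t$ is timelike and Killing, with $\theta=dt+\eta$ and $h=(1+U)(dx^2+dy^2+\eta^2)$. The forms $dx,dy,dt$ descend to $M$.

The curve $c(s)=(s,0,s,s)$ satisfies $g(c',c')=2-4/(1+U)<0$. It projects onto a CTC with $\oint dx=\oint dt=1$. Suppose that a closed geodesic has these same periods, and lift it to $\R^4$. The Hamiltonian is given by
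\[
2H=\xi_x^2+(\xi_y+x\xi_z)^2+\xi_z^2-2\xi_z\xi_t-U(x)\,\xi_t^2 ,
\]
so $\xi_y,\xi_z,\xi_t$ are constant. As $y'=\xi_y+x\xi_z$ is periodic while $x$ increases by $1$, we get $\xi_z=0$. Then
\[
t'=-U\xi_t,\qquad x''=\tfrac12U'\xi_t^2,\qquad(x')^2=a+U\xi_t^2
\]
for a constant $a$. At some instant $x$ is an integer, where $U=U'=0$. Since $x$ is not constant, uniqueness for the second equation gives $x'\ne0$ there, that is, $a>0$. Thus $x$ is monotone and $|t'|\le\sqrt U\,|x'|$. This yields $1=\oint dt\le\int_0^1\sqrt U\,dx<1$, which is absurd.

To prove global hyperbolicity we check the hypothesis of Lemma \ref{lgh}. Along a future causal curve, write $\theta,\eta$ for the values of these forms on the velocity. The Cauchy--Schwarz inequality gives
\[
t'+\eta=\theta\ge\sqrt{1+U}\,\sqrt{(x')^2+(y')^2+\eta^2}\ge\sqrt U\,|x'|+|\eta| ,
\]
so $t'\ge\sqrt U\,|x'|$. A primitive of $\sqrt U$ is a proper function of $x$. Hence all the causal curves with endpoints in a compact set $D$ stay in a slab $|x|\le R$. With $\delta=1/(1+R^2)$, in this slab we have
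\[
(t+\delta z)'=\theta-(1-\delta)\eta+\delta xy'\ge\Big(1-\frac R{\sqrt{1+R^2}}\Big)\theta .
\]
Since $L_R\le\sqrt2\int\theta$ and $t+\delta z$ is Lipschitz on $D$, (\ref{elen}) follows. $\square$

\section{Application to stationary spacetimes}\label{s5}

{\it Proof of Theorem \ref{tmain}.} Part (1) consists of Propositions \ref{pconn} and \ref{pclosed}.

For (2), take the products of the spacetimes of Theorem \ref{tex} and Proposition \ref{pnil} with a flat Riemannian torus of dimension $n-4$. The first product is homogeneous, and the second has globally hyperbolic universal covering. Geodesics of a product project onto geodesics of the factors, so (a) and (b) hold. In both cases $\theta=dt+\eta$ with $|\eta(v)|\le|v|_h$, and $dt$ integrates to zero on contractible loops. Thus $\rho\le1$, and equality follows from part (1).

The first assertion of (3) is Proposition \ref{pae}. Let $Z$ be the set of points which are not joined to $p$ by a spacelike geodesic. As $\Phi$ preserves the volume of $g_R$, Fubini's theorem gives
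\[
{\rm vol}(Z)=\int_M\int_0^1\mathbf 1_Z(\Phi_t(q))\,dt\,dq=0 .
\]
By Sard's theorem, almost every point of $M$ is then the image of a regular point of $\exp_p$. The set of such images is open. $\square$

\begin{rema}{\rm
(1) Properties (A) and (B) already fail for stationary metrics in dimension three. On $S^3$ with the metric $g_0-2\eta^2$, the Hopf field $X=X_1+X_2$ is timelike and Killing. As in the proof of Theorem \ref{tex}, every geodesic from $(1,0)$ to $(0,1)$ is orthogonal to $X$, and hence spacelike. On the Heisenberg nilmanifold with the metric $dx^2+dy^2-(dz-x\,dy)^2$, the curve $(s,0,2s)$ is a CTC with $\oint dx=1$. As in Proposition \ref{pnil}, a closed geodesic in its class has $\xi_z=0$, so it is spacelike. Stationary surfaces are static. Consequently, \emph{each of (A) and (B) holds for all compact stationary spacetimes of dimension $n$ if and only if $n=2$.}

(2) Theorem \ref{tmain}(1) is conformally invariant. By Lemma \ref{lrho}(3), its hypothesis $\rho<1$ is also $C^0$-open among the metrics which admit a timelike conformal field. In particular, (A) and (B) hold for all such metrics which are $C^0$-close to a static one.

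(3) Three questions are not decided here. We do not know whether the exceptional null set in Theorem \ref{tmain}(3) can contain points joined to $p$ by no geodesic at all; in particular, whether a simply connected compact stationary spacetime is always geodesically connected. Nor do we know whether the image of $\exp_p$ always has full measure when $\rho=1$, as it does in Remark \ref{rex}(1). Finally, our geodesically disconnected examples have $n\ge4$, and we do not know of a stationary one with $n=3$.
}\end{rema}

\end{document}
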